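\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\swapnumbers
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newenvironment{para}[1]{\par\medskip\refstepcounter{lem}\noindent\textbf{\thelem. #1.}\ }{\par\medskip}
\numberwithin{equation}{lem}

\newcommand{\GF}[1]{\mathsf{GF}(#1)}
\newcommand{\PGF}[1]{\mathsf{PGF}(#1)}
\newcommand{\Flat}[1]{\mathsf{Flat}(#1)}
\newcommand{\Prj}[1]{\mathsf{Prj}(#1)}
\newcommand{\Cot}[1]{\mathsf{Cot}(#1)}
\newcommand{\Rep}[2]{\mathsf{Rep}(#1,#2)}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Rop}{R^{\op}}
\newcommand{\Qop}{Q^{\op}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pp}{\mathfrak{p}}
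\newcommand{\C}{\mathrm{C}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bK}{\boldsymbol{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Gorenstein flat representations of non-rooted quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Acyclic quiver, oriented cycle, Gorenstein flat representation, model structure}

\subjclass[2020]{18G25; 16G20}

\begin{abstract}
Di, Estrada, Liang and Odaba\c{s}{\i} described the Gorenstein flat representations of a left rooted quiver by conditions at its vertices. We prove that their description is valid over all rings exactly when the quiver has no oriented cycles. For an arbitrary quiver we describe the Gorenstein flat representations over a class of rings containing all right coherent rings. Some hypothesis on the ring is necessary here: we construct a commutative local ring whose Gorenstein flat modules are all flat, but over which every quiver with an oriented cycle has a Gorenstein flat representation with a value of infinite flat dimension. As an application, we determine the trivial objects of the Gorenstein flat model structure without assuming rootedness.
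\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Let $\Rep{Q}{R}$ be the category of representations of a quiver $Q=(Q_0,Q_1)$ by left modules over a ring $R$. A recurring problem is to recognize the homological objects of this category from data at the vertices. The data in question are the maps
$$\varphi_i^X\colon \bigoplus_{a\in Q_1,\ t(a)=i}X(s(a))\longrightarrow X(i)$$
induced by the arrows ending at $i$, and their cokernels $\C_i(X)$. Given a class $\mathsf X$ of modules, one writes $\Phi(\mathsf X)$ for the class of representations $X$ such that $\varphi_i^X$ is injective and $X(i),\C_i(X)\in\mathsf X$ for all $i\in Q_0$.

Suppose that $Q$ is \emph{left rooted}, that is, it has no infinite path $\cdots\to\bullet\to\bullet$. Enochs, Oyonarte and Torrecillas \cite[thm.~3.7]{EOT} showed that the flat representations then form the class $\Phi(\Flat{R})$, and Eshraghi, Hafezi and Salarian \cite[thm.~3.5.1]{EHS} obtained the Gorenstein projective analogue. The Gorenstein flat case was treated over Gorenstein rings by Enochs, Estrada and Garc\'{\i}a Rozas \cite[\S6]{EEGR}. Di, Estrada, Liang and Odaba\c{s}{\i} \cite[thm.~A]{DELO} settled it over every ring by proving
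$$\GF{Q}=\Phi(\GF{R}),$$
where $\GF{Q}$ and $\GF{R}$ are the classes of Gorenstein flat representations and modules. Their proof climbs a transfinite filtration of $Q_0$ which exhausts the vertices only if $Q$ is left rooted. The later results known to us also rest on rootedness, local boundedness or nilpotence. They concern rooted index categories \cite{DLLY}, locally bounded Hom-finite categories with a Serre functor \cite{DLLM}, and tensor rings of nilpotent bimodules \cite{DLST,TW}.

Our first result determines the exact range of the equality above. We call a quiver \emph{acyclic} if it has no oriented cycles; a loop counts as a cycle, and no finiteness condition is imposed.

\begin{intthm}\label{A}
The following conditions on a quiver $Q$ are equivalent.
\begin{enumerate}
\item[(i)] $Q$ is acyclic.
\item[(ii)] $\GF{Q}=\Phi(\GF{R})$ for every ring $R$.
\item[(iii)] $\Phi(\GF{R})\subseteq\GF{Q}$ for some nonzero ring $R$.
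\item[(iv)] $\GF{Q}\subseteq\Phi(\GF{R})$ for every ring $R$.
\end{enumerate}
\end{intthm}

Left rooted quivers are acyclic, so this contains \cite[thm.~A]{DELO}, which we do not use. Among the quivers now covered are the infinite line, the repetition quiver $\ZZ\Delta$ of any acyclic quiver $\Delta$, and the universal cover of any connected quiver.

In the presence of cycles the maps $\varphi_i^X$ have to be twisted. For an injective right $R$-module $I$ and a family $\theta=(\theta_a)_{a\in Q_1}$ of endomorphisms of $I$, define
\begin{align*}
\varphi^X_{I,\theta}\colon \bigoplus_{a\in Q_1}I\otimes_RX(s(a))&\longrightarrow\bigoplus_{i\in Q_0}I\otimes_RX(i),\\
y\otimes x&\longmapsto y\otimes X(a)(x)-\theta_a(y)\otimes x,
\end{align*}
where the two terms lie in the summands $t(a)$ and $s(a)$, respectively. For $\theta=0$ this is the coproduct of the maps $I\otimes_R\varphi_i^X$. We also need a condition on the ring:
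\begin{equation*}
\tag{$\dagger$}
\begin{array}{c}
I^+=\Hom_\ZZ(I,\QQ/\ZZ)\ \text{has finite flat dimension}\\
\text{for every injective right $R$-module $I$.}
\end{array}
\end{equation*}
It holds for rings of finite weak global dimension. It also holds for right coherent rings, over which $I^+$ is flat \cite[thm.~1]{CS}.

\begin{intthm}\label{B}
Let $Q$ be any quiver and $R$ a ring satisfying $(\dagger)$, or let $Q$ be acyclic and $R$ any ring. The following conditions on $X\in\Rep{Q}{R}$ are equivalent.
\begin{enumerate}
\item[(i)] $X$ is Gorenstein flat.
\item[(ii)] Each $X(i)$ is Gorenstein flat and each $\varphi^X_{I,\theta}$ is injective.
\item[(iii)] There is an exact sequence $0\to X\to F\to N\to0$ in which $F$ is flat and each $N(i)$ is Gorenstein flat.
\end{enumerate}
If $R$ is commutative noetherian, then they are also equivalent to:
\begin{enumerate}
\item[(iv)] Each $X(i)$ is Gorenstein flat, and for each prime ideal $\pp$ the representation $\Hom_R(R/\pp,E(R/\pp)\otimes_RX)$ is flat over the residue field $\kappa(\pp)$, that is, flat in $\Rep{Q}{\kappa(\pp)}$.
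\end{enumerate}
\end{intthm}

Here $E(R/\pp)$ is the injective envelope. For arbitrary $Q$ and $R$, conditions (ii) and (iii) still describe those Gorenstein flat representations whose values are Gorenstein flat; see Proposition \ref{general}. We do not describe the remaining ones. The next result shows that they exist, so that $(\dagger)$ cannot simply be deleted.

\begin{intthm}\label{C}
There is a countable commutative local ring $\Lambda$ with the following properties.
\begin{enumerate}
\item[(a)] Every Gorenstein flat $\Lambda$-module is flat.
\item[(b)] Every quiver $Q$ with an oriented cycle through a vertex $i$ has a finitely presented, projectively coresolved Gorenstein flat representation $X$ over $\Lambda$ such that $X(i)$ has infinite flat dimension.
\end{enumerate}
\end{intthm}

\begin{center}
$\ast\ \ \ast\ \ \ast$
\end{center}
\noindent
\v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} constructed an abelian model structure with the Gorenstein flat objects as cofibrant objects. Its trivial objects are those right orthogonal to the class $\mathsf{PGF}$ of projectively coresolved Gorenstein flat objects. For left rooted quivers, triviality can be checked one vertex at a time \cite[thm.~C]{DELO}. This too extends.

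\begin{intthm}\label{D}
Assume that $Q$ is acyclic or that $R$ satisfies $(\dagger)$. Then $\PGF{Q}^\perp=\Rep{Q}{\PGF{R}^\perp}$, and
$$(\GF{Q},\ \Rep{Q}{\PGF{R}^\perp},\ \Cot{Q})$$
is a hereditary Hovey triple on $\Rep{Q}{R}$.
\end{intthm}

Section 1 fixes notation and states the results from \cite{SS} that we use. Section 2 draws consequences from the standard resolution of a representation, which takes the place of induction over the vertices. Theorem \ref{B} is proved in Section 3, Theorems \ref{A} and \ref{C} in Section 4, and Theorem \ref{D} in Section 5. An Appendix spells out the results for the infinite line and for the loop.

\section{Preliminaries}
\noindent
Rings are associative and unital. Modules are left modules, and right $R$-modules are called $\Rop$-modules. The classes of projective, flat and cotorsion $R$-modules are $\Prj{R}$, $\Flat{R}$ and $\Cot{R}$. The symbol $\mathsf X^\perp$ denotes the right $\Ext^1$-orthogonal of a class $\mathsf X$. We reserve the word ``acyclic'' for quivers, and call a complex without homology exact.

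\begin{para}{Gorenstein flat modules}\label{gfmod}
A \emph{complete flat resolution} is an exact complex $\bF=(F_n)_{n\in\ZZ}$ of flat modules such that $I\otimes_R\bF$ is exact for all injective $\Rop$-modules $I$. The modules $\Coker(F_1\to F_0)$ obtained from such complexes are the \emph{Gorenstein flat} ones. Those obtained from such complexes with projective terms are \emph{projectively coresolved Gorenstein flat}. These classes, $\GF{R}$ and $\PGF{R}$, are closed under coproducts. If $M\in\GF{R}$ and $I$ is injective, then $\Tor_n^R(I,M)=0$ for $n\geq1$.
\end{para}

The following is contained in \cite[thms.~4.4 and 4.11, cor.~4.12]{SS}.

\begin{lem}\label{SS}
Let $R$ be any ring.
\begin{enumerate}
\item[(a)] $\GF{R}$ is closed under extensions and kernels of epimorphisms.
\item[(b)] $\Ext^1_R(N,L)=0$ for $N\in\PGF{R}$ and $L\in\Flat{R}$.
\item[(c)] Each $M\in\GF{R}$ fits in an exact sequence $0\to M\to L\to N\to0$ with $L\in\Flat{R}$ and $N\in\PGF{R}$.
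\end{enumerate}
\end{lem}

\begin{para}{Quivers and representations}\label{quivers}
Let $Q(i,j)$ be the set of paths from $i$ to $j$, and let $e_i$ be the trivial path at $i$. The product $qq'$ is the path $q'$ followed by $q$. The modules $X(i)$ are the \emph{values} of a representation $X$, and $\Rep{Q}{\mathsf X}$ is the class of representations with all values in $\mathsf X$. For $Y\in\Rep{\Qop}{\Rop}$ and $a\in Q_1$ we write the structure map as $Y(a)\colon Y(t(a))\to Y(s(a))$.

Evaluation at $i$ has an exact left adjoint $f_i$, given by
$$f_i(M)(j)=\bigoplus_{q\in Q(i,j)}q\otimes M,$$
where $q\otimes M$ is a copy of $M$ and an arrow $a$ sends $q\otimes x$ to $aq\otimes x$. The corresponding functor for $\Qop$ and $\Rop$ is $f_i^{\op}$. The $f_i(R)$ are projective generators, and a representation is \emph{flat} if it is a direct limit of projective ones. The functors $f_i$ preserve projectivity and flatness. Evaluation preserves projectivity, flatness and injectivity.
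\end{para}

\begin{para}{Tensor products}\label{tensor}
For $Y\in\Rep{\Qop}{\Rop}$ and $X\in\Rep{Q}{R}$, the group $Y\otimes_QX$ is the cokernel of
\begin{align*}
\partial_{Y,X}\colon\bigoplus_{a\in Q_1}Y(t(a))\otimes_RX(s(a))&\longrightarrow\bigoplus_{i\in Q_0}Y(i)\otimes_RX(i),\\
y\otimes x&\longmapsto y\otimes X(a)(x)-Y(a)(y)\otimes x.
\end{align*}
One has $\Hom_\ZZ(Y\otimes_QX,G)\cong\Hom_{\Qop}(Y,\Hom_\ZZ(X,G))$ for abelian groups $G$, so this is the tensor product of \cite[\S2]{DELO}. With $(-)^+$ applied at each vertex, there are natural isomorphisms
\begin{gather}
(Y\otimes_QX)^+\cong\Hom_{\Qop}(Y,X^+)\cong\Hom_Q(X,Y^+),\label{dual}\\
Y\otimes_Qf_i(M)\cong Y(i)\otimes_RM,\qquad f_i^{\op}(N)\otimes_QX\cong N\otimes_RX(i).\label{yoneda}
\end{gather}
Since $\Rep{Q}{R}$ is the module category of a small preadditive category, the usual theory of flatness applies; see Oberst and R\"ohrl \cite{OR}. Thus $X$ is flat if and only if $\Tor_1^Q(-,X)=0$, if and only if $X^+$ is injective. Moreover, $\Ext^n_{\Qop}(Y,X^+)\cong\Tor^Q_n(Y,X)^+$.
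\end{para}

\begin{para}{Gorenstein flat representations}\label{gfrep}
Complete flat resolutions in $\Rep{Q}{R}$ and the classes $\GF{Q}$ and $\PGF{Q}$ are defined as in \ref{gfmod}, using $\otimes_Q$ and the injective objects of $\Rep{\Qop}{\Rop}$. If $\bF$ is a complete flat resolution, then $Y\otimes_Q\bF$ is exact whenever $Y$ has finite injective dimension; this follows by induction on that dimension. We put $\Cot{Q}=\Flat{Q}^\perp$, where $\Flat{Q}$ is the class of flat representations.
\end{para}

\section{The standard resolution and its consequences}
\noindent
In this section $Q$ and $R$ are arbitrary unless stated otherwise. The resolution recalled first is well known; see Argud\'{\i}n-Monroy and Mendoza \cite[\S3]{AM} for a treatment in abelian categories.

\begin{para}{The standard resolution}
For $X\in\Rep{Q}{R}$ put
$$G_0(X)=\bigoplus_{i\in Q_0}f_i(X(i))\quad\text{and}\quad G_1(X)=\bigoplus_{a\in Q_1}f_{t(a)}(X(s(a))).$$
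There is an exact sequence
\begin{equation}\label{std}
0\to G_1(X)\xrightarrow{\ \delta\ }G_0(X)\to X\to0.
\end{equation}
On the summand indexed by $a$ one has $\delta(q\otimes x)=q\otimes X(a)(x)-qa\otimes x$, and the second map is $q\otimes x\mapsto X(q)(x)$. The composite is zero. To see exactness at a vertex $j$, note that $G_0(X)(j)$ has one summand for each path ending at $j$, and $G_1(X)(j)$ has one for each nontrivial such path $qa$. With respect to path length, $\delta$ is triangular with $-1$ on the diagonal. So it is injective, and its image is a complement to $e_j\otimes X(j)$. By \eqref{yoneda}, the map $Y\otimes_Q\delta$ is $\partial_{Y,X}$.
\end{para}

\begin{lem}\label{torext}
Let $X,W\in\Rep{Q}{R}$ and $Y\in\Rep{\Qop}{\Rop}$.
\begin{enumerate}
\item[(a)] If $\Tor^R_n(Y(i),X(j))=0$ for all $i,j$ and all $n\geq1$, then $\Tor_1^Q(Y,X)\cong\Ker\partial_{Y,X}$ and $\Tor_n^Q(Y,X)=0$ for $n\geq2$.
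\item[(b)] If $\Ext_R^n(X(i),W(j))=0=\Ext_R^{n+1}(X(i),W(j))$ for some $n$ and all $i,j$, then $\Ext^{n+1}_Q(X,W)=0$.
\item[(c)] If all values of $W$ have injective dimension at most $d$, then $W$ has injective dimension at most $d+1$. The same holds for $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
The functor $f_i$ preserves projective resolutions. Hence
\begin{equation}\label{derived}
\begin{split}
\Tor_n^Q(Y,f_i(M))&\cong\Tor_n^R(Y(i),M),\\
\Ext^n_Q(f_i(M),W)&\cong\Ext^n_R(M,W(i)).
\end{split}
\end{equation}
Now (a) and (b) follow from the long exact sequences of \eqref{std}. Part (c) is (b) with $n=d+1$, applied to $Q,R$ and to $\Qop,\Rop$.
\end{proof}

\begin{dfn}
Let $\Theta$ be the class of $X\in\Rep{Q}{\GF{R}}$ such that $\Tor_1^Q(Y,X)=0$ for every $Y\in\Rep{\Qop}{\Rop}$ with injective values.
\end{dfn}

Lemma \ref{torext}(a) applies to all such pairs $Y,X$, so in fact $\Tor_n^Q(Y,X)=0$ for all $n\geq1$. By Lemma \ref{SS}(a), the class $\Theta$ is closed under extensions. It contains the flat representations, and by \eqref{derived} it contains all coproducts of representations $f_i(M)$ with $M\in\GF{R}$.

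\begin{lem}\label{twisted}
A representation $X\in\Rep{Q}{\GF{R}}$ is in $\Theta$ if and only if all the maps $\varphi^X_{I,\theta}$ are injective.
\end{lem}
\begin{proof}
Let $I_\theta\in\Rep{\Qop}{\Rop}$ have value $I$ at each vertex and structure maps $\theta_a$. Then $\varphi^X_{I,\theta}=\partial_{I_\theta,X}$, and its kernel is $\Tor_1^Q(I_\theta,X)$. It remains to see that any $Y$ with injective values is a direct summand of some $I_\theta$. Put $I=\prod_iY(i)$, and let $Y'$ have values $Y'(i)=\prod_{j\neq i}Y(j)$ and zero structure maps. Then $Y\oplus Y'$ is of the required form.
\end{proof}

The splitting argument in the next proof is familiar from the module case; compare Bennis \cite[\S2]{Be}.

\begin{lem}\label{flat}
A representation is flat if and only if it is in $\Theta$ and has flat values.
\end{lem}
\begin{proof}
Only the ``if'' part needs proof. Let $X\in\Theta$ have flat values. Then $G_0(X)$ and $G_1(X)$ are flat, so in the exact sequence
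$$0\to X^+\to G_0(X)^+\to G_1(X)^+\to0$$
the last two terms are injective. The sequence splits, because
$$\Ext^1_{\Qop}(G_1(X)^+,X^+)\cong\Tor_1^Q(G_1(X)^+,X)^+=0.$$
Therefore $X^+$ is injective and $X$ is flat.
\end{proof}

\begin{lem}\label{triangular}
If $Q$ is acyclic, then $\Phi(\GF{R})\subseteq\Theta$.
\end{lem}
\begin{proof}
Let $X\in\Phi(\GF{R})$ and let $Y$ have injective values. Take a nonzero element $z=(z_a)$ in the domain of $\partial_{Y,X}$. The set $A=\{a\mid z_a\neq0\}$ is finite and nonempty. As $Q$ is acyclic, some vertex $i$ is the target of an arrow in $A$ and the source of none. The component of $\partial_{Y,X}(z)$ at $i$ is then the image of the nonzero element $(z_a)_{t(a)=i}$ under $Y(i)\otimes_R\varphi_i^X$. This map is injective, since $\varphi_i^X$ is injective and $\Tor_1^R(Y(i),\C_i(X))=0$. So $\partial_{Y,X}$ is injective, and Lemma \ref{torext}(a) gives $X\in\Theta$.
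\end{proof}

\section{Gorenstein flat representations}
\noindent
The goal of this section is Theorem \ref{B}. We first show that the flat representations cogenerate $\Theta$. Extending the structure maps to vertexwise approximations, as we do below, is also the first step in the treatment of trivial objects in \cite[\S4]{DELO}. There the result is repaired by transfinite induction. Here a single pushout along \eqref{std} suffices, in the manner of Auslander and Buchweitz \cite{AB}.

\begin{lem}\label{cogenerator}
For each $X\in\Theta$ there is an exact sequence $0\to X\to F\to H\to0$ with $F$ flat and $H\in\Theta$.
\end{lem}
\begin{proof}
By Lemma \ref{SS}(c), choose exact sequences $0\to X(i)\to L(i)\to N(i)\to0$ with $L(i)$ flat and $N(i)\in\PGF{R}$. For an arrow $a\colon i\to j$ one has $\Ext_R^1(N(i),L(j))=0$ by Lemma \ref{SS}(b), so $X(a)$ extends to a map $L(i)\to L(j)$. There are no relations to respect, and we obtain an exact sequence of representations
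$$0\to X\to L\to N\to0.$$

Next choose exact sequences $0\to N(i)\to P_i\to N_i'\to0$ with $P_i$ projective and $N_i'\in\PGF{R}$. They induce an exact sequence $0\to G_1(N)\to P\to G'\to0$, where
$$P=\bigoplus_{a\in Q_1}f_{t(a)}(P_{s(a)})\quad\text{and}\quad G'=\bigoplus_{a\in Q_1}f_{t(a)}(N'_{s(a)}).$$
Let $H$ be the pushout of $G_1(N)\to P$ and $\delta\colon G_1(N)\to G_0(N)$. It fits in exact sequences
$$0\to G_0(N)\to H\to G'\to0\quad\text{and}\quad0\to P\to H\to N\to0.$$
The first shows that $H\in\Theta$. Let $F$ be the pullback of $L\to N$ and $H\to N$. It fits in exact sequences
$$0\to X\to F\to H\to0\quad\text{and}\quad0\to P\to F\to L\to0.$$
The first of these gives $F\in\Theta$, and the second shows that $F$ has flat values. So $F$ is flat by Lemma \ref{flat}.
\end{proof}

\begin{prp}\label{general}
Let $Q$ be any quiver and $R$ any ring. The following conditions on $X\in\Rep{Q}{R}$ are equivalent.
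\begin{enumerate}
\item[(i)] $X$ is Gorenstein flat and has Gorenstein flat values.
\item[(ii)] $X\in\Theta$.
\item[(iii)] There is an exact sequence $0\to X\to F\to N\to0$ with $F$ flat and $N\in\Rep{Q}{\GF{R}}$.
\end{enumerate}
\end{prp}
\begin{proof}
(i)$\Rightarrow$(ii): Write $X=\Coker(F_1\to F_0)$ for a complete flat resolution $\bF$, and let $Y$ have injective values. Then $Y$ has finite injective dimension by Lemma \ref{torext}(c). Hence $\Tor_1^Q(Y,X)=\mathrm H_1(Y\otimes_Q\bF)=0$.

(ii)$\Rightarrow$(i): Iterating Lemma \ref{cogenerator} gives an exact sequence $0\to X\to F_{-1}\to F_{-2}\to\cdots$ with flat $F_n$ and with all images in $\Theta$. Splice it with a projective resolution of $X$ to get an exact complex $\bF$ of flat representations. Let $E$ be injective. Each homology group of $E\otimes_Q\bF$ has the form $\Tor_n^Q(E,H)$ with $n\geq1$ and $H\in\Theta$, so it is zero.

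(ii)$\Rightarrow$(iii) follows from Lemma \ref{cogenerator}.

(iii)$\Rightarrow$(ii): The values of $X$ are Gorenstein flat by Lemma \ref{SS}(a). If $Y$ has injective values, then $\Tor_1^Q(Y,X)\cong\Tor_2^Q(Y,N)=0$ by Lemma \ref{torext}(a).
\end{proof}

We turn to what can be said at the vertices of a Gorenstein flat representation. The maps $\varphi_i^X$ and their cokernels always behave well.

\begin{lem}\label{cokernels}
Let $Q$ be any quiver and $R$ any ring. If $X\in\GF{Q}$, then $\varphi_i^X$ is injective and $\C_i(X)\in\GF{R}$ for each $i$. If $X$ is flat, then $\C_i(X)$ is flat.
\end{lem}
\begin{proof}
For an $\Rop$-module $N$, let $s_i(N)$ have value $N$ at $i$, value $0$ elsewhere, and zero structure maps. For every $Z\in\Rep{Q}{R}$ one has $\partial_{s_i(N),Z}=N\otimes_R\varphi_i^Z$, and hence $s_i(N)\otimes_QZ\cong N\otimes_R\C_i(Z)$. If $Z$ is flat, then $N\otimes_R\varphi_i^Z$ is injective for all $N$ by Lemma \ref{torext}(a). So $\varphi_i^Z$ is a pure monomorphism into a flat module, and $\C_i(Z)$ is flat.

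Now let $X=\Coker(F_1\to F_0)$ for a complete flat resolution $\bF$. As $X$ embeds in $F_{-1}$, the map $\varphi_i^X$ is injective. The exact sequence of complexes
$$0\to\bigoplus_{t(a)=i}\bF(s(a))\to\bF(i)\to\C_i(\bF)\to0$$
shows that $\C_i(\bF)$ is an exact complex of flat modules. For injective $I$, the complex $I\otimes_R\C_i(\bF)\cong s_i(I)\otimes_Q\bF$ is exact by Lemma \ref{torext}(c) and \ref{gfrep}. Since $\C_i$ is right exact, $\C_i(X)$ is Gorenstein flat.
\end{proof}

The values themselves are more delicate. Without rootedness they cannot be recovered from the cokernels $\C_i(X)$, which may all vanish.

\begin{lem}\label{values}
Assume that $Q$ is acyclic or that $R$ satisfies $(\dagger)$. If $\bF$ is a complete flat resolution in $\Rep{Q}{R}$, then $\bF(i)$ is a complete flat resolution of $R$-modules for each vertex $i$.
\end{lem}
\begin{proof}
The complex $\bF(i)$ is exact and has flat terms. Fix an injective $\Rop$-module $I$. We must show that $I\otimes_R\bF(i)$ is exact.

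\textbf{Case 1.} $Q$ is acyclic. Let $Y(j)=I^{Q(j,i)}$ be the module of all functions $Q(j,i)\to I$. For an arrow $a\colon j\to l$, define $Y(a)\colon Y(l)\to Y(j)$ by $(Y(a)y)(qa)=y(q)$, and let $Y(a)y$ vanish on the paths that do not begin with $a$. Then $Y$ has injective values, so $Y\otimes_Q\bF$ is exact by Lemma \ref{torext}(c) and \ref{gfrep}. Also $Y(i)=I$, since $Q(i,i)=\{e_i\}$.

Let $d$ denote the differentials induced by $\bF$, and let $z\in I\otimes_RF_n(i)$ satisfy $dz=0$. View $z$ as an element of $\bigoplus_jY(j)\otimes_RF_n(j)$. Its class in $Y\otimes_Q\bF$ is a boundary, so
$$z=dw+\partial_{Y,F_n}(v)$$
for some $w\in\bigoplus_jY(j)\otimes_RF_{n+1}(j)$ and some $v=(v_a)$. Let $A$ be the finite set of arrows with $v_a\neq0$. Let $\Pi$ consist of $e_i$ and the paths ending at $i$ all of whose arrows lie in $A$. No path in $Q$ uses an arrow twice, so $\Pi$ is finite. Hence there is a morphism of complexes
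$$r\colon\bigoplus_jY(j)\otimes_R\bF(j)\to I\otimes_R\bF(i),\qquad y\otimes x\mapsto\sum_{q\in\Pi\cap Q(j,i)}y(q)\otimes\bF(q)(x),$$
and it is the identity on the summand $j=i$. Let $a\colon j\to l$ be in $A$, and let $y\in Y(l)$ and $x\in F_n(j)$. A path $q\in Q(l,i)$ is in $\Pi$ if and only if $qa$ is. Therefore
$$r\big(y\otimes F_n(a)(x)\big)=\sum_{q\in\Pi\cap Q(l,i)}y(q)\otimes F_n(qa)(x)=r\big(Y(a)(y)\otimes x\big).$$
It follows that $r\partial_{Y,F_n}(v)=0$, and so $z=r(z)=d\,r(w)$ is a boundary.

\textbf{Case 2.} $R$ satisfies $(\dagger)$. Now take $Y=f_i^{\op}(I)$, so that $Y\otimes_Q\bF\cong I\otimes_R\bF(i)$ by \eqref{yoneda}. Let $J$ be the product of copies of $I$ indexed by all paths ending at $i$. It is injective, so $J^+$ has finite flat dimension, say $m$. Each $Y(j)=I^{(Q(j,i))}$ is a pure submodule of $J$, so $Y(j)^+$ is a direct summand of $J^+$. Thus every value of $Y^{++}$ has injective dimension at most $m$. By Lemma \ref{torext}(c) and \ref{gfrep}, the complex $Y^{++}\otimes_Q\bF$ is exact. By \eqref{dual}, so is $\Hom_Q(\bF,Y^{+++})$. Since $Y^+$ is a direct summand of $Y^{+++}$, the complex $\Hom_Q(\bF,Y^+)\cong(Y\otimes_Q\bF)^+$ is exact. Hence $Y\otimes_Q\bF$ is exact.
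\end{proof}

\begin{cor}\label{acyclic}
If $Q$ is acyclic, then $\GF{Q}=\Phi(\GF{R})$ and $\Flat{Q}=\Phi(\Flat{R})$ for every ring $R$.
\end{cor}
\begin{proof}
The inclusions ``$\subseteq$'' follow from Lemmas \ref{cokernels} and \ref{values}. The opposite ones follow from Lemma \ref{triangular}, combined with Proposition \ref{general} and with Lemma \ref{flat}, respectively.
\end{proof}

For the quiver $\cdots\to\bullet\to\bullet$, flat representations were studied earlier in \cite{EEGO}.

\begin{para}{Proof of Theorem \ref{B}}
By Lemma \ref{values}, a Gorenstein flat representation has Gorenstein flat values. So (i), (ii) and (iii) are equivalent by Proposition \ref{general} and Lemma \ref{twisted}, and each says that $X\in\Theta$.

Let $R$ be commutative noetherian and let $X\in\Rep{Q}{\GF{R}}$. Fix a prime $\pp$, put $E=E(R/\pp)$ and $\kappa=\kappa(\pp)$, and write $U[\pp]=\Hom_R(R/\pp,U)$. We use the following facts from Matlis \cite{Ma}. Every injective module is a coproduct of modules $E(R/\mathfrak q)$ with $\mathfrak q$ prime. The $R_\pp$-module $E$ is $\pp$-power torsion, and $E[\pp]\cong\kappa$. Finally, $\End_R(E)=\widehat{R_\pp}=R_\pp+\pp\widehat{R_\pp}$.

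Call $Y\in\Rep{\Qop}{\Rop}$ \emph{$\pp$-primary} if its values are coproducts of copies of $E$. We claim that
\begin{equation}\label{primary}
\begin{array}{c}
(E\otimes_RX)[\pp]\ \text{is flat over $\kappa$ if and only if}\\
\Tor_1^Q(Y,X)=0\ \text{for all $\pp$-primary $Y$.}
\end{array}
\end{equation}
For a set $B$ and a module $M$ there are identifications
$$(E^{(B)}\otimes_RM)[\pp]=\big((E\otimes_RM)[\pp]\big)^{(B)}=E^{(B)}[\pp]\otimes_\kappa(E\otimes_RM)[\pp].$$
They are natural in $M$. They are also compatible with homomorphisms $E^{(B)}\to E^{(B')}$, because each matrix entry in $\widehat{R_\pp}$ acts on both $E[\pp]$ and $(E\otimes_RM)[\pp]$ through its residue class in $\kappa$. So for $\pp$-primary $Y$, the map $\partial_{Y,X}[\pp]$ is the map $\partial$ associated with $Y[\pp]$ and $(E\otimes_RX)[\pp]$ over $\kappa$. As $\Ker\partial_{Y,X}$ is $\pp$-power torsion, $\partial_{Y,X}$ is injective if and only if $\partial_{Y,X}[\pp]$ is. Every object of $\Rep{\Qop}{\kappa}$ is of the form $Y[\pp]$, as one sees by lifting its structure maps to column-finite matrices over $R_\pp$. Now \eqref{primary} follows from Lemma \ref{torext}(a), applied over $R$ and over $\kappa$.

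In particular, (i) implies (iv). Conversely, assume (iv) and let $Y$ have injective values. For a specialization closed set $Z\subseteq\Spec R$, let $\Gamma_ZY$ be the subrepresentation of elements supported in $Z$. In a Matlis decomposition of $Y(i)$, it consists of the summands $E(R/\mathfrak q)$ with $\mathfrak q\in Z$. Since $\Tor$ commutes with direct limits, Zorn's lemma gives a maximal $Z$ with $\Tor_1^Q(\Gamma_ZY,X)=0$. Suppose that $Z\neq\Spec R$, and choose a prime $\pp$ maximal outside $Z$. Then $Z'=Z\cup\{\pp\}$ is specialization closed, and $\Gamma_{Z'}Y/\Gamma_ZY$ is $\pp$-primary. By \eqref{primary} we get $\Tor_1^Q(\Gamma_{Z'}Y,X)=0$, a contradiction. Hence $\Gamma_ZY=Y$, and $X\in\Theta$. \qed
\end{para}

\section{Quivers with oriented cycles}
\noindent
Throughout this section $c\in Q(i,i)$ is a path of positive length. We put $P=f_i(R)$, so that $P(j)$ is free on $Q(i,j)$. Let $\rho$ be the endomorphism of $P$ given on these bases by $\rho(q)=qc$.

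\begin{lem}\label{cycle}
If $R\neq0$, then $X=\Coker(1-\rho)$ is in $\Phi(\Prj{R})$ but is not Gorenstein flat.
\end{lem}
\begin{proof}
The module $X(j)$ is free on the classes of the equivalence relation on $Q(i,j)$ generated by $q\sim qc$. The map $\varphi_j^P$ is injective, and its image is spanned by the nontrivial paths. So $\rho$ induces zero on $\C_j(P)$, and $1-\rho$ induces the identity. By the Snake Lemma, $\varphi_j^X$ is an isomorphism. Hence $X\in\Phi(\Prj{R})$.

For $Z=f_j(R)$, the map $1-Z(c)$ is injective on $Z(i)$, because $Z(c)$ increases the length of paths. This property passes to coproducts, direct limits and subrepresentations. It therefore holds for flat, and then for Gorenstein flat, representations. But $X(c)$ fixes the class of $e_i$, which is nonzero.
\end{proof}

\begin{para}{The ring $\Lambda$}\label{ring}
Fix a prime number $p$, and put $O=\ZZ_{(p)}$, $k=O/pO$ and $E=\QQ/O$. Let $\Lambda=O\oplus N$ be the trivial extension of $O$ by the module
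$$N=O\varepsilon\oplus E\oplus k\sigma\oplus k\tau,$$
where $O\varepsilon\cong O$ and $k\sigma\cong k\tau\cong k$. Thus $N$ is an ideal with $N^2=0$, and $\Lambda$ is countable, commutative and local. We regard $O$-modules as $\Lambda$-modules killed by $N$. The annihilator of $\varepsilon$ is $N$, and $N/\Lambda\varepsilon\cong E\oplus k^2$ is $p$-power torsion.
\end{para}

Two known phenomena lie behind this choice. Localizations of injective modules need not be injective, as shown by Dade \cite{Da}. And simple direct summands of the radical obstruct totally acyclic complexes, as for algebras with radical square zero; see Chen \cite{Ch}.

\begin{lem}\label{cmfree}
Every Gorenstein flat $\Lambda$-module is flat.
\end{lem}
\begin{proof}
Let $\bF$ be a complete flat resolution, and put $h(U)=\mathrm H_*(U\otimes_\Lambda\bF)$. The functor $h$ turns short exact sequences into long exact sequences and commutes with direct limits. It vanishes on $\Lambda$ and on injective modules. It suffices to show $h=0$, because $h(U)$ has $\Tor_1^\Lambda(U,\Coker(F_1\to F_0))$ as its component of degree $1$. Write $(-)^\vee=\Hom_O(-,E)$. This functor is exact, and $\Lambda^\vee$ is an injective $\Lambda$-module.

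\textbf{Step 1.} $h(k)=0$. The subgroup $\mathfrak a=pO\oplus O\varepsilon\oplus E\oplus k\tau$ is an ideal, and $k\tau$ is a direct summand of it as a $\Lambda$-module. The quotient $B=\Lambda/\mathfrak a$ is $k[\sigma]/(\sigma^2)$. So there is an exact sequence
$$0\to k\xrightarrow{\ \iota\ }B\xrightarrow{\ \pi\ }k\to0$$
with $\iota(1)=\sigma$. The map $\iota$ factors through $\Lambda$, whence $h(\iota)=0$. Its dual $\iota^\vee\colon B^\vee\to k^\vee$ is surjective and factors through $\Lambda^\vee$. As $B^\vee\cong B$ and $k^\vee\cong k$, this dual is $\pi$ up to isomorphism, whence $h(\pi)=0$. Therefore $h(B)=0$. It follows that $h(\mathfrak a)=0$, and so $h(k)=0$.

\textbf{Step 2.} $h(\QQ)=0$. The module $V=\Lambda^\vee[1/p]$ is a direct limit of copies of $\Lambda^\vee$, so $h(V)=0$. Since $N^2=0$, one has $N\Lambda^\vee\subseteq(\Lambda/N)^\vee\cong E$, which is $p$-power torsion. Thus $NV=0$. The projection $\Lambda\to E$ is an element of $\Lambda^\vee$ killed by no power of $p$, so $V\neq0$. Hence $V$ is a nonzero coproduct of copies of $\QQ$.

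\textbf{Step 3.} $h=0$. The module $E$ is a union of modules of finite length, so $h(E)=0$ by Step 1. With Step 2 this gives $h(O)=0$. Every $O$-module has a free resolution of length at most one, so $h$ vanishes on $O$-modules. Finally, any $\Lambda$-module $U$ is an extension of the $O$-modules $U/NU$ and $NU$.
\end{proof}

\begin{para}{Proof of Theorem \ref{C}}\label{proofC}
Part (a) is Lemma \ref{cmfree}. For (b), take $R=\Lambda$. For a module or representation $U$, let $\bK(U)$ be the complex
$$\cdots\xrightarrow{\ \varepsilon\ }U\xrightarrow{\ \varepsilon\ }U\xrightarrow{\ \varepsilon\ }\cdots.$$
If $U$ is a free module, then the homology of $\bK(U)$ is $p$-power torsion by \ref{ring}. For any endomorphism $g$ of $U$, the map $pg$ is then locally nilpotent on this homology, so $1-pg$ is bijective on it. Applying this at each vertex, we get:
\begin{equation}\label{qis}
\begin{array}{c}
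\text{if $U$ is a representation with free values and $g\in\End(U)$,}\\
\text{then $\bK(1-pg)$ is a quasi-isomorphism.}
\end{array}
\end{equation}

Let $\bF$ be the mapping cone of the endomorphism $\bK(1-p\rho)$ of $\bK(P)$. All its terms are $P\oplus P$, and all its differentials are
$$D=\begin{pmatrix}\varepsilon&1-p\rho\\0&-\varepsilon\end{pmatrix}.$$
By \eqref{qis}, it is an exact complex of projective representations.

Let $J\in\Rep{\Qop}{\Lambda}$ be injective. By \eqref{yoneda}, the complex $J\otimes_Q\bF$ is the cone of the endomorphism $\bK(1-pJ(c))$ of $\bK(J(i))$. Put $P'=f_i^{\op}(\Lambda)$. Then $J(i)\cong\Hom_{\Qop}(P',J)$, and by the Yoneda lemma $J(c)$ is induced by an endomorphism $\rho'$ of $P'$. Now $\bK(1-p\rho')$ is a quasi-isomorphism by \eqref{qis}, and $\Hom_{\Qop}(-,J)$ is exact. So $\bK(1-pJ(c))$ is a quasi-isomorphism, and $J\otimes_Q\bF$ is exact. Thus the finitely presented representation $X=\Coker D$ is in $\PGF{Q}$.

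The nonnegative part of $\bF(i)$ is a free resolution of $X(i)$. Let $u$ be the endomorphism induced by $1-p\rho$ on the vector space $\QQ\otimes_\Lambda P(i)$, which has basis $Q(i,i)$. Since $\varepsilon$ kills $\QQ$, one has
$$\Tor_n^\Lambda(\QQ,X(i))\cong\Coker u\oplus\Ker u\qquad\text{for all }n\geq1.$$
If $q$ is a longest path occurring in a nonzero vector $v$, then $qc$ occurs in $u(v)$. So $e_i$ is not in the image of $u$, and $\Coker u\neq0$. Hence $X(i)$ has infinite flat dimension. \qed
\end{para}

\begin{para}{Proof of Theorem \ref{A}}
Corollary \ref{acyclic} gives (i)$\Rightarrow$(ii), and (ii) clearly implies (iii) and (iv). Suppose that $Q$ has an oriented cycle. Then (iii) fails by Lemma \ref{cycle}. Condition (iv) fails for $R=\Lambda$, since the module $X(i)$ in Theorem \ref{C}(b) is not Gorenstein flat by Theorem \ref{C}(a). \qed
\end{para}

\section{An application to model structures}
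\noindent
A \emph{hereditary Hovey triple} $(\mathsf C,\mathsf W,\mathsf F)$ consists of a thick class $\mathsf W$ and classes $\mathsf C$ and $\mathsf F$ such that $(\mathsf C,\mathsf W\cap\mathsf F)$ and $(\mathsf C\cap\mathsf W,\mathsf F)$ are complete hereditary cotorsion pairs. By Hovey \cite{Ho}, it determines an abelian model structure with cofibrant objects $\mathsf C$, trivial objects $\mathsf W$ and fibrant objects $\mathsf F$. It is shown in \cite[\S4]{SS} that $(\mathsf{GF},\mathsf{PGF}^\perp,\mathsf{Cot})$ is such a triple on any module category. As noted in \cite[p.~4]{SS}, this includes modules over small preadditive categories; see also \cite[\S2]{DLLM}. So it applies to $\Rep{Q}{R}$, and our task is only to identify $\PGF{Q}^\perp$.

\begin{para}{Proof of Theorem \ref{D}}
Let $N\in\PGF{R}$ be given by a complete flat resolution $\bP$ with projective terms. Then $f_i(\bP)$ is an exact complex of projective representations. For injective $E$, the complex $E\otimes_Qf_i(\bP)\cong E(i)\otimes_R\bP$ is exact. So $f_i(N)\in\PGF{Q}$, and \eqref{derived} yields $\PGF{Q}^\perp\subseteq\Rep{Q}{\PGF{R}^\perp}$.

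Conversely, let $W$ have values in $\PGF{R}^\perp$. Each module in $\PGF{R}$ has a syzygy in $\PGF{R}$, so $\Ext_R^n(N,W(j))=0$ for all $N\in\PGF{R}$ and $n\geq1$. Let $X\in\PGF{Q}$. A complete flat resolution of $X$ with projective terms gives an exact sequence $0\to X\to P_{-1}\to X'\to0$ with $P_{-1}$ projective. By Lemma \ref{values}, the values of $X'$ are in $\PGF{R}$. Hence $\Ext^1_Q(X,W)\cong\Ext^2_Q(X',W)=0$ by Lemma \ref{torext}(b). \qed
\end{para}

\begin{rmk}
The equality in Theorem \ref{D} fails over $\Lambda$ for every quiver with an oriented cycle. Indeed, Lemmas \ref{cmfree} and \ref{SS}(b) give $\PGF{\Lambda}=\Prj{\Lambda}$, so every representation has values in $\PGF{\Lambda}^\perp$. On the other hand, $\PGF{Q}$ contains a non-projective representation by Theorem \ref{C}, so $\PGF{Q}^\perp$ is a proper subclass.
\end{rmk}

\begin{rmk}
For left rooted $Q$ one also has $\PGF{Q}=\Phi(\PGF{R})$ and $\Cot{Q}=\Rep{Q}{\Cot{R}}$; see \cite{DELO}. These two equalities do not extend to acyclic quivers. Let $Q$ be $\cdots\to2\to1\to0$, let $R$ be a field, and let $X$ have value $R$ everywhere and identity structure maps. Then $X\in\Phi(\Prj{R})$, so $X$ is flat by Corollary \ref{acyclic}. Every morphism $X\to f_i(R)$ vanishes at the vertices $j>i$, hence everywhere. So $X$ does not embed in a projective representation, and $X\notin\PGF{Q}$. As $X$ is flat and not projective, some representation is not cotorsion, although every $R$-module is.
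\end{rmk}

\appendix
\section*{Appendix}
\stepcounter{section}
\noindent
We illustrate the results on the two simplest quivers that have no source.

\begin{para}{The infinite line}
Representations of $\cdots\to\bullet\to\bullet\to\cdots$ are $\ZZ$-graded $R[x]$-modules $X=\bigoplus_nX_n$, with $x$ in degree $1$. Let $R$ be any ring. By Theorem \ref{A}, such an $X$ is Gorenstein flat in the graded category if and only if, for all $n$, the map $x\colon X_{n-1}\to X_n$ is injective and the modules $X_n$ and $X_n/xX_{n-1}$ are Gorenstein flat. For $X=M[x,x^{-1}]$ all the cokernels vanish, and the criterion reduces to $M\in\GF{R}$.
\end{para}

\begin{para}{The loop}
Representations of the quiver with one vertex and one arrow are $R[x]$-modules. Suppose that $R$ satisfies $(\dagger)$. By Theorem \ref{B}, a module $X$ is Gorenstein flat over $R[x]$ if and only if it is Gorenstein flat over $R$ and $1\otimes x-\theta\otimes1$ is injective on $I\otimes_RX$ for every endomorphism $\theta$ of an injective $\Rop$-module $I$. Over a field this says that $X$ is torsion-free, whereas membership in $\Phi(\GF{R})$ asks only that $x$ act injectively. The module of Lemma \ref{cycle} is $R[x]/(1-x)$. The module of \ref{proofC} is the cokernel of
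$$\begin{pmatrix}\varepsilon&1-px\\0&-\varepsilon\end{pmatrix}\colon\Lambda[x]^2\longrightarrow\Lambda[x]^2.$$
So the equality of the classes of flat and Gorenstein flat modules holds over $\Lambda$ and fails over $\Lambda[x]$.
\end{para}

\end{document}
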